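\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\sN{\mathsf{N}}
\def\1{\mathbf{1}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}

\begin{document}

\title{Sharp rates in the scaling limit of SPDEs on the full space\\ with transport noise and $L^p$-initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate at which the stochastic transport equation on $\R^d$, with $L^p$-initial data ($1<p<2$) and isotropic noise of correlation length $\ell$, approaches the heat equation. In $\dot H^{-\alpha}$ the error is $O(\ell^{\min\{\gamma,d/2\}})$, where $\gamma=\alpha-d(\frac1p-\frac12)$ and $0\le\gamma$, $\alpha<\frac d2+1$. The bound is optimal, and it is uniform in time when $\gamma\le d/2$. For the stochastic 2D Euler equations and every $p\in(1,2)$, we construct weak solutions which approach the Navier--Stokes solution at the same optimal rate. This holds for every noise if $\alpha\le1$, and for all $\alpha<2$ if the noise is of Kraichnan type.
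\end{abstract}

\section{Introduction}

Galeati \cite{Gal} discovered that a scalar transported by a white-in-time velocity field of very short correlation length is close, in weak topologies, to a solution of the heat equation. The corresponding passage from the stochastic 2D Euler equations to the Navier--Stokes equations is due to Flandoli, Galeati and Luo \cite{FGL21}, who later obtained rates by writing both equations in mild form \cite{FGL24}. These works treat $L^2$-data on the torus. In that setting, Luo and Tang \cite{LT} recently proved convergence in positive Sobolev norms for rough noise. For smooth data on $\R^d$, Gaussian fluctuations at the scale $\ell^{d/2}$ were identified by Kotitsas, Luo and Maurelli \cite{KLM}.

The work closest to ours is that of Luo, Xie and Zhao \cite{LXZ}, which contains, to our knowledge, the best rates known for $L^p$-data with $p<2$. For the linear equation they obtain $\ell^{d/p'}$ in $\dot H^{-\alpha}$, $\alpha>d/2$, and slower rates in stronger norms. For the Euler equations they construct weak solutions when $p>4/3$, and prove a rate when $p>\sqrt2$ and $2-p<\alpha<2-2/p$.

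The present paper has two aims: to find the true rates, and to reach all $p>1$ for the Euler equations. In \cite{LXZ} the stochastic convolution is estimated through the bound $\|f_t\|_p\le\|f_0\|_p$ alone. This allows the solution to stay concentrated at the scale $\ell$ forever, whereas the noise destroys such a concentration in a time of order $\ell^2$. We quantify this effect, and find in particular that $\ell^{d/p'}$ is not the right rate for any $p<2$.

We now fix some notation, then describe the noise and state the results. The Fourier transform $\widehat f$ is unitary, and $\|f\|^2_{\dot H^{a}}=\int|\xi|^{2a}|\widehat f|^2\,\d\xi$. We write $\<\xi\>=(1+|\xi|^2)^{1/2}$, $B_N=\{|\xi|\le N\}$ and $A_N=B_N\setminus B_{N/2}$. Sums over $N$ run over $2^{\mathbb Z}$. The Fourier restrictions of $f$ to $A_N$, $B_N$, $B_N^c$ are denoted by $f^N$, $f_{\le N}$, $f_{>N}$. We set
\[
\|X\|_{(q)}=(\bE|X|^q)^{1/q},\quad \|F\|_{C_T\dot H^{a}}=\sup_{t\le T}\|F_t\|_{\dot H^a},\quad \cE^\alpha_q(F)=\big\|\,\|F\|_{C_T\dot H^{-\alpha}}\big\|_{(q)}.
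\]
Throughout, $d\ge2$, $1<p\le2$, a prime denotes the conjugate exponent, and
\[
s=d\Big(\frac1p-\frac12\Big),\qquad \gamma=\alpha-s,\qquad r_p=\frac p{2-p}.
\]
Thus $L^p\subset\dot H^{-s}$, $\frac1{r_p}+\frac2{p'}=1$ and $\frac d{r_p}=2s$.

\subsection{Structure of the noise}

Let $W$ be a centered Gaussian vector field with $\bE[W(t,x)\otimes W(\tau,y)]=(t\wedge\tau)Q(x-y)$. Our standing hypothesis is that of \cite{LXZ}.

\begin{assumption}
$Q(x)=\int\e^{\mathrm ix\cdot\eta}g(\eta)\mathsf P_\eta\,\d\eta$, where $\mathsf P_\eta$ is the orthogonal projection on $\eta^\perp$, and $g\in L^1\cap L^\infty$ is radial, nonnegative and nonzero.
\end{assumption}

Then $Q(0)=2\kappa I_d$ with $\kappa=\frac{d-1}{2d}\|g\|_1$, and we put $P_t=\e^{\kappa t\Delta}$. By \cite[Section 2.1]{GL}, $W=\sum_k\sigma_kW^k$ with independent Brownian motions $W^k$ and bounded divergence free fields satisfying $\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y)$.

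Let $\mu=g/\|g\|_1$, and write $\mu(B)=\int_B\mu$. For $1<r\le\infty$ define the correlation length
\[
\ell_r=\|\mu\|_r^{r'/d}.
\]
By H\"older's inequality, $\ell_r$ is nondecreasing in $r$, and
\begin{equation}\label{eq:ball}
\mu(B_N)\lesssim(\ell_rN)^{d/r'}.
\end{equation}

\begin{example}
For a fixed profile $g$, the spectra $g_\ell=\ell^dg(\ell\,\cdot)$ share the same $\kappa$ and have $\ell_r\asymp\ell$. The \emph{annular} profile of \cite[Example 1.4]{LXZ} is a multiple of $|\eta|^{-d-a}\1_{\{1\le|\eta|\le2\}}$. The \emph{Kraichnan} profiles are $\<\eta\>^{-d-a}$ and $|\eta|^{-d-a}\1_{\{|\eta|\ge1\}}$ with $0<a\le2$.
\end{example}

\subsection{Stochastic linear transport equations}

The equation $\d f+\circ\,\d W\cdot\nabla f=0$ has the It\^o form
\begin{equation}\label{eq:STE}
\d f+\sum_k\sigma_k\cdot\nabla f\,\d W^k=\kappa\Delta f\,\d t,\qquad f|_{t=0}=f_0\in L^p.
\end{equation}
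A \emph{weak solution} is an adapted, weakly continuous $L^p$-valued process which solves the equation in distributions and satisfies $\sup_t\|f_t\|_p\le\|f_0\|_p$ a.s. Existence is proved in \cite[Theorem 1.3]{GL}. Let $\bar f_t=P_tf_0$.

\begin{theorem}\label{thm:STE}
Let $s\le\alpha<\frac d2+1$, $q\ge2$, and let $f$ be any weak solution of \eqref{eq:STE}.
\begin{itemize}
\item[\rm(1)] Let $r\in[r_p,\infty]$, with $r>r_p$ if $\alpha=\frac d2$, and put $\beta=\frac d{2r'}$. Then
\[
\cE_q^\alpha(f-\bar f)\le C_{d,p,\alpha,r}\;q\,\|f_0\|_p\;\ell_r^{\gamma}\Big(1+\frac{\sqrt{\kappa T}}{\ell_r}\Big)^{(\gamma-\beta)_+}.
\]
\item[\rm(2)] Define
\[
\cR=\sup_{N>0}\ \min\{1,N\sqrt{\kappa T}\}\,N^{-\gamma}\mu(B_N)^{1/2}.
\]
Then $\sup_{\|f_0\|_p=1}\cE^\alpha_q(f-\bar f)\ge c_{d,p,\alpha}\,\cR$.
\item[\rm(3)] Suppose that $p<2$ and $\mu(B_{1/\sqrt{\kappa T}})\le\frac14$. Suppose also that either $\alpha<\frac{d+1}2$, or
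\begin{equation}\label{eq:reg}
|\eta|^d\mu(\eta)\le K\mu(B_{2|\eta|})\quad\text{for a.e. }\eta.
\end{equation}
Then $\cE_q^\alpha(f-\bar f)\le C_{d,p,\alpha,K}\;q\,\|f_0\|_p\,\cR$.
\end{itemize}
\end{theorem}

Parts (2) and (3) identify the worst-case error for each individual noise. Condition \eqref{eq:reg} holds for nonincreasing $g$, and for the annular and Kraichnan noises uniformly in $\ell$.

\begin{remark}\rm
Consider a family $g_\ell$ with $\ell\to0$, and let $p<2$.

(a) Part (1) with $r=\infty$ gives the rate $\ell^{\min\{\gamma,d/2\}}$, uniformly in $T$ when $\gamma\le d/2$. By (2), it is optimal for every profile if $\gamma\le d/2$ (take $N\asymp1/\ell$). It is optimal for all $\gamma$ if $g$ is bounded below near $0$ (take $N\asymp1$). For the annular noise, (2) and (3) give the exact rate $\ell^\gamma$ in the whole range, uniformly in $T$.

(b) The choice $r=r_p$, $\alpha>d/2$ recovers the rate $\ell^{d/p'}$ of \cite[Theorem 1.5(1)]{LXZ}, and $\min\{\gamma,d/2\}>d/p'$ in that range. For $s<\alpha\le d/2$, the exponents in \cite[Theorem 1.5(2), Corollary 3.4]{LXZ} are strictly less than $\gamma$, and the constants there depend on $T$.

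(c) In the excluded case $\alpha=d/2$, $r=r_p$, our proof gives (1) with an extra factor $\log^{1/2}(\e+\kappa T/\ell_r^2)$.
\end{remark}

The starting point of the proof is the closed equation for the spectrum $\bE|\widehat f_t|^2$, which was used for mixing and anomalous regularization in \cite{LTZ,GGM}. We view it as a time-changed Markov chain. On radial functions this chain is exactly an isotropic random walk in $\R^{d+2}$, a shift of dimension familiar from the von K\'arm\'an--Howarth equation. Our main estimate is a bound on the Green operator of this walk.

\subsection{Stochastic 2D Euler equations}

Let $d=2$ and $1<p<2$. We compare
\begin{align}
\d\omega+u\cdot\nabla\omega\,\d t+\sum_k\sigma_k\cdot\nabla\omega\,\d W^k&=\kappa\Delta\omega\,\d t,&u&=\curl^{-1}\omega,\label{eq:SEE}\\
\partial_t\bar\omega+\bar u\cdot\nabla\bar\omega&=\kappa\Delta\bar\omega,&\bar u&=\curl^{-1}\bar\omega,\label{eq:NS}
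\end{align}
with the same datum $\omega_0\in L^p$. As in the deterministic theory, $u\cdot\nabla\omega$ means $\curl\div(u\otimes u)$. This makes sense for all $p>1$, since $u\in L^{2r_p}$, and it is the usual term when $p\ge4/3$.

Weak solutions are defined as above, the probability space being part of the solution. A weak solution has \emph{finite enstrophy} if also $\sup_t\|\omega_t\|_2\le\|\omega_0\|_2<\infty$ a.s. Let $\mathbb B$ be the ball of radius $\|\omega_0\|_p$ in $L^p$, with the weak topology. A weak solution is \emph{approximable} if it is the limit in law, in $C([0,T];\mathbb B)$, of finite enstrophy solutions with the same $Q$ whose data converge to $\omega_0$ in $L^p$.

\begin{theorem}\label{thm:SEE}
Let $1<p<2$ and $\|\omega_0\|_p\le R$. Then \eqref{eq:SEE} has an approximable weak solution. Let $s\le\alpha<2$, $q\ge1$, and let $\ell\in(0,\frac12]$ satisfy $\ell_{r_p}\le K\ell$. The following bounds hold with constants depending only on $p,\alpha,q,\kappa,T,R,K$ and $\varepsilon$.
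\begin{itemize}
\item[\rm(1)] If $\alpha\le1$, every weak solution satisfies $\cE_q^\alpha(\omega-\bar\omega)\lesssim\ell^\gamma\log(1/\ell)$.
\end{itemize}
For approximable solutions, moreover:
\begin{itemize}
\item[\rm(2)] $\cE_q^\alpha(\omega-\bar\omega)\lesssim\ell^\gamma$ if $\alpha<1$, and also if $\alpha=1$ and $q<2$.
\item[\rm(3)] If $\alpha>1$ and $\ell_\infty\le K\ell$, then $\cE_q^\alpha(\omega-\bar\omega)\lesssim\ell^{\min\{\gamma,1,4/p'\}-\varepsilon}$ for all $\varepsilon>0$.
\item[\rm(4)] $\cE_q^\alpha(\omega-\bar\omega)\lesssim\ell^{\min\{\gamma,1\}}$ for all $\alpha\in[s,2)$ and $q\ge 1$, provided that
\begin{equation}\label{eq:rough}
\mu(\eta)\le K\ell^2\<\ell\eta\>^{-2},\qquad\mu(B_N^c)\ge K^{-1}\<\ell N\>^{-2}\qquad\text{for all }\eta,N.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{eq:rough} holds for the Kraichnan noises. The case $\alpha=1$ is strong convergence of the velocity in $C_TL^2$, at the rate $\ell^{2/p'}$. In our notation, \cite[Theorem 1.6]{LXZ} gives $\ell^{\gamma-\varepsilon}$ for $p>\sqrt2$ and $2-p<\alpha<2-2/p$, so it is contained in (1). The rates in (2) and (4) cannot be improved.

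\begin{proposition}\label{prop:lower}
Consider a family $g_\ell$, with $\ell$ small, and let $s\le\alpha<2$.
\begin{itemize}
\item[\rm(1)] There are Schwartz data, depending on $\ell$, with $\|\omega_0\|_p=1$ for which every weak solution has $\cE_2^\alpha(\omega-\bar\omega)\gtrsim\ell^\gamma$.
\item[\rm(2)] If $\gamma>1$, \eqref{eq:rough} holds and $g$ is bounded below near $0$, then there is a fixed Schwartz datum for which every finite enstrophy solution has $\cE_2^\alpha(\omega-\bar\omega)\gtrsim\ell$.
\end{itemize}
\end{proposition}

The proof of (2)--(4) in Theorem \ref{thm:SEE} combines the classical relative energy method with the fact that the noise dissipates kinetic energy on average. That fact was exploited by Coghi and Maurelli \cite{CM} for Kraichnan noise. For such noise, well-posedness results with $L^p$-data can be found in \cite{CM,BG}.

Some questions remain open. We do not know whether the logarithm in (1) or the $\varepsilon$ in (3) can be removed. Up to $\varepsilon$, part (3) gives the exponent $\min\{\gamma,1\}$ when $p\ge4/3$ or $\alpha\le3-2/p$. For the remaining parameters we reach this exponent only under \eqref{eq:rough}.

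Section \ref{sec:prep} studies the random walk and collects some standard tools. Theorem \ref{thm:STE} is proved in Section \ref{sec:lin}. Approximable solutions are constructed in Section \ref{sec:exist}, and the estimates for the Euler equations occupy Section \ref{sec:euler}.

\section{Preparations}\label{sec:prep}

A \emph{weight} is a nonnegative measurable function on $\R^d$. For a weight $h$, define
\[
\Pi h(\xi)=\frac d{d-1}\int\mu(\eta)\frac{|\mathsf P_\eta\xi|^2}{|\xi|^2}\,h(\xi-\eta)\,\d\eta.
\]
Then $\Pi1=1$. Since $\mathsf P_\eta\xi=\mathsf P_\eta(\xi-\eta)$, the operator $\Pi$ is symmetric with respect to $|\xi|^2\d\xi$, and
\begin{equation}\label{eq:Pi}
\Pi h(\xi)\le2\int\mu(\xi-\zeta)\min\Big\{1,\frac{|\zeta|^2}{|\xi|^2}\Big\}h(\zeta)\,\d\zeta.
\end{equation}

\begin{lemma}\label{lem:lift}
Identify radial functions on $\R^d$ and $\R^{d+2}$ which have the same profile. On such functions, $\Pi$ is the convolution in $\R^{d+2}$ with the rotation invariant probability $\tilde\mu$ whose radius has the law of $|\eta|$ under $\mu$. In particular $\Pi|\cdot|^{-2}\le|\cdot|^{-2}$, and for $d=2$,
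\begin{equation}\label{eq:psi}
\psi(\xi):=|\xi|^2\,\Pi|\cdot|^{-2}(\xi)=\int\mu(\eta)\min\Big\{1,\frac{|\xi|^2}{|\eta|^2}\Big\}\d\eta.
\end{equation}
\end{lemma}

\begin{proof}
On a sphere in $\R^d$, the angle $\vartheta$ between $\eta$ and $\xi$ has density proportional to $\sin^{d-2}\vartheta$. The factor $\frac d{d-1}\sin^2\vartheta$ turns it into the probability density proportional to $\sin^d\vartheta$, which is that of the angle in $\R^{d+2}$. The function $|\cdot|^{-2}$ is superharmonic in $\R^{d+2}$, and \eqref{eq:psi} is Newton's theorem in $\R^4$.
\end{proof}

We measure weights by
\[
[h]=\sup\Big\{\int h|\widehat F|^2\,\d\xi:\ F\in L^p(\R^d;\mathbb C),\ \|F\|_p\le1\Big\}.
\]
This quantity is subadditive and translation invariant. Recall that $L^p\subset\dot B^0_{p,2}$ for $1<p\le2$ \cite[Theorem 2.40]{BCD}. Together with the H\"older and Hausdorff--Young inequalities, this gives
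\begin{equation}\label{eq:mult}
[h]\le\|h\|_{r_p},\qquad[h]\lesssim\sup_{M\in2^{\mathbb Z}}\|h\|_{L^{r_p}(A_M)}.
\end{equation}

The next lemma is the key to the linear theory. Let $G=\sum_{n\ge0}\Pi^n$.

\begin{lemma}\label{lem:green}
Let $h$ be a radial weight and $a_n=|\xi|^2\Pi^nh$.
\begin{itemize}
\item[\rm(i)] If $\mu(B_\lambda)\le\frac14$, then $[Gh]\lesssim_{d,p}[h]+\lambda^{2s-d-2}\|a_0\|_1$.
\item[\rm(ii)] We have $\|a_n\|_1=\|a_0\|_1$ and $\|a_n\|_\infty\le\|a_0\|_\infty$. If both are finite, then $\|a_n\|_r\to0$ for every $r\in(1,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By dilation we may take $\lambda=1$. Split $\Pi=\Pi_0+\Pi_1$ and $\tilde\mu=\tilde\mu_0+\tilde\mu_1$ according to $|\eta|\le1$ or $|\eta|>1$. Translation invariance gives $[\Pi_0h]\le\frac12[h]$ and $[\Pi_1h]\le2[h]$. Hence $G_0=\sum_n\Pi_0^n$ satisfies $[G_0h]\le2[h]$.

Expanding powers of $\Pi$ shows that $G=G_0+G_0\Pi_1G$. All these operators commute on radial functions, so
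\[
Gh=\sum_{j=0}^2G_0^{j+1}\Pi_1^jh+G_0^3\Phi,\qquad\Phi=\Pi_1^3Gh.
\]
It suffices to prove $[\Phi]\lesssim\|a_0\|_1$. Note that $\|a_0\|_1$ is a constant multiple of $\|h\|_{L^1(\R^{d+2})}$.

The characteristic function of the uniform probability on the unit sphere of $\R^{d+2}$ is bounded in modulus by $1-c\min\{1,|x|^2\}$ and by $C\<x\>^{-(d+1)/2}$. Since $\tilde\mu_1$ has mass at least $\frac34$, the characteristic functions $\phi,\phi_1$ of $\tilde\mu,\tilde\mu_1$ satisfy
\[
1-|\phi(x)|\gtrsim\min\{1,|x|^2\},\qquad|\phi_1(x)|\lesssim\<x\>^{-(d+1)/2}.
\]
Let $\Gamma=\sum_n\tilde\mu^{*n}$. As $\frac32(d+1)>d+2$, the function $|\phi_1|^3/(1-|\phi|)$ is integrable on $\R^{d+2}$. Fourier inversion, applied to the partial sums, shows that $\tilde\mu_1^{*3}*\Gamma$ has a density bounded by $C_d$. Thus $\|\Phi\|_\infty\lesssim\|a_0\|_1$.

Next take a Schwartz function $\chi\ge\1_{B_1}$ on $\R^{d+2}$. For $M\ge1$,
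\[
\|\Gamma*\1_{B_M}\|_\infty\lesssim\int\frac{M^{d+2}|\widehat\chi(Mx)|}{\min\{1,|x|^2\}}\,\d x\lesssim M^2.
\]
Consequently, back in $\R^d$,
\begin{equation}\label{eq:occ}
\int_{B_M}|\xi|^2Gh\,\d\xi+\int_{B_M}|\xi|^2\Phi\,\d\xi\lesssim M^2\|a_0\|_1\qquad(M\ge1).
\end{equation}
So $\|\Phi\|_{L^1(A_M)}+\|\Phi\|_\infty\lesssim\|a_0\|_1$ for every $M$, and \eqref{eq:mult} yields (i).

(ii) The first identity follows from symmetry and $\Pi1=1$. The second follows from $\Pi|\cdot|^{-2}\le|\cdot|^{-2}$.

Fix $L>0$. By \eqref{eq:occ}, $\int_{B_M}a_n\to0$ for each $M$. By radiality, $\int_{\xi+B_L}a_n\lesssim\|a_0\|_1L/|\xi|$ for large $|\xi|$. Hence $\sup_\xi\int_{\xi+B_L}a_n\to0$. Now \eqref{eq:Pi} gives $a_{n+1}\le2\mu*a_n$, so
\[
\|a_{n+1}\|_\infty\le2\|\mu\|_\infty\sup_\xi\int_{\xi+B_L}a_n+2\|a_0\|_\infty\,\mu(B_L^c).
\]
Letting $n\to\infty$ and then $L\to\infty$ gives $\|a_n\|_\infty\to0$. Interpolation with $L^1$ finishes the proof.
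\end{proof}

The following Harnack-type inequality is used only for Theorem \ref{thm:SEE}(3).

\begin{lemma}\label{lem:harnack}
Let $d=2$, $\|\mu\|_\infty\le C_0\lambda^{-2}$ and $w_0=|\xi|^{-2}\1_{B_\lambda}$. For $N\le\lambda/2$,
\[
\Pi^2\1_{B_N}\lesssim_{C_0}\lambda^{-2}N^4\,(w_0+\Pi w_0+\Pi^2w_0).
\]
\end{lemma}

\begin{proof}
Take $\lambda=1$ and work in $\R^4$. Split $\tilde\mu=\nu_0+\nu_1$ at radius $\frac14$. Then $\nu_0\lesssim U:=|x|^{-2}\1_{B_{1/4}}$.

The convolution of the uniform probabilities on spheres of radii $a,b\ge\frac14$ has density $c|x|^{-2}\varphi(|x|^2)$, where
\[
\varphi(y)=\frac1{ab}\bigg(1-\Big(\frac{y-a^2-b^2}{2ab}\Big)^2\bigg)_+^{1/2}.
\]
For $|x|\le\frac14$ this density is $\lesssim U(x)$. Let $|x|>\frac14$ lie in the support. The admissible radii form an interval of length at least $\frac12$, and $\varphi$ is concave on its support. So, if $|x|$ moves by at most $\frac18$ towards the farther endpoint, $\varphi(|x|^2)$ keeps at least a quarter of its value. The density at $x$ is therefore bounded by a constant times its average over $x+B_{1/4}$.

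Integrating in $a,b$ gives $\nu_1*\nu_1\lesssim U+\nu_1*\nu_1*U$. Hence
\[
\tilde\mu*\tilde\mu\le\nu_1*\nu_1+2\tilde\mu*\nu_0\lesssim U+\tilde\mu*U+\tilde\mu*\tilde\mu*U.
\]
Finally $U*\1_{B_N}\lesssim N^4w_0$, by superharmonicity of $|x|^{-2}$.
\end{proof}

We turn to stochastic convolutions. Inserting the covariance of $W$, one finds
\begin{equation}\label{eq:HS}
\sum_k\big|(\nabla\cdot(F\sigma_k))^\wedge(\xi)\big|^2=\int g(\eta)|\mathsf P_\eta\xi|^2|\widehat F(\xi-\eta)|^2\d\eta=2\kappa|\xi|^2\,\Pi(|\widehat F|^2)(\xi)
\end{equation}
for Schwartz $F$. The identity extends to $F\in L^p$ by density, because
\begin{equation}\label{eq:triv}
\|\Pi(|\widehat F|^2)\|_\infty\le2\|\mu\|_{r_p}\|F\|_p^2.
\end{equation}
For a progressively measurable process $F$ bounded in $L^p$, an interval $I=[t_0,t_1]$ and a weight $h$, put
\[
Z_{t_0,t}=-\sum_k\int_{t_0}^tP_{t-\tau}\nabla\cdot(F_\tau\sigma_k)\,\d W^k_\tau,\qquad\cA_I^F(h)=2\kappa\int_I\!\int|\xi|^2h|\widehat F_t|^2\,\d\xi\,\d t,
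\]
and $Z_t=Z_{0,t}$.

For a contraction semigroup on a Hilbert space and $q\ge2$, the $L^q$-norm of the supremum of a stochastic convolution is at most $C\sqrt q$ times the $L^q$-norm of the $L^2$-in-time Hilbert--Schmidt norm of the integrand \cite[Theorem 4.1]{NV}. By \eqref{eq:HS} and the symmetry of $\Pi$, for any weight $w$ this reads
\begin{equation}\label{eq:max}
\Big\|\sup_{t\in I}\Big(\int w|\widehat Z_{t_0,t}|^2\Big)^{1/2}\Big\|_{(q)}\le C\sqrt q\,\big\|\cA_I^F(\Pi w)^{1/2}\big\|_{(q)}.
\end{equation}

We also need the Garsia--Neveu lemma.

\begin{lemma}\label{lem:GN}
Let $S_t=\int_{t_0}^tb_\tau\,\d\tau$ with $b\ge0$ progressively measurable and $S_{t_1}$ bounded. Suppose that $\bE[S_{t_1}-S_t|\cF_t]\le\bE[X|\cF_t]$ for all $t\in[t_0,t_1]$, with $X\ge0$. Then $\|S_{t_1}\|_{(n)}\le n\|X\|_{(n)}$ for all integers $n\ge2$.
\end{lemma}

\begin{proof}
We have $\bE S_{t_1}^n=n(n-1)\bE\int S_t^{n-2}(S_{t_1}-S_t)b_t\,\d t\le n\bE[XS_{t_1}^{n-1}]$. Apply H\"older's inequality.
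\end{proof}

Finally, we recall two deterministic facts. On $\R^2$ \cite[Corollary 2.55]{BCD},
\begin{equation}\label{eq:prod}
\|F_1F_2\|_{\dot H^{a+b-1}}\lesssim\|F_1\|_{\dot H^a}\|F_2\|_{\dot H^b}\qquad(|a|,|b|<1,\ a+b>0).
\end{equation}
The singular Gronwall inequality says that a bounded $y\ge0$ on $[0,T]$ with $y(t)\le y_0+C\int_0^t(t-\tau)^{-a}\tau^{-b}y(\tau)\,\d\tau$, where $a,b\ge0$ and $a+b<1$, satisfies $y\lesssim_{a,b,C,T}y_0$.

\section{Quantitative estimates for stochastic transport equations}\label{sec:lin}

In this section $Z$ is the stochastic convolution with $F=f$, so that $f-\bar f=Z$ by the mild formulation. Let
\[
\theta(\xi)=1-\e^{-2\kappa T|\xi|^2}\asymp\min\{1,\kappa T|\xi|^2\}.
\]

\subsection{A maximal estimate for the stochastic convolution}

\begin{proposition}\label{prop:key}
Let $s\le\alpha<\frac d2+1$, $\mu(B_\lambda)\le\frac14$ and $w=|\xi|^{-2\alpha}\1_{B_\lambda}$. For $q\ge2$,
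\[
\cE_q^\alpha(Z)\lesssim_{d,p,\alpha}q\,\|f_0\|_p\big(\lambda^{-\gamma}+[\theta\,\Pi w]^{1/2}\big).
\]
\end{proposition}

\begin{proof}
Let $\|f_0\|_p=1$. The high frequencies obey the pathwise bound
\[
\|(Z_t)_{>\lambda}\|_{\dot H^{-\alpha}}\le\lambda^{-\gamma}\|f_t-\bar f_t\|_{\dot H^{-s}}\lesssim\lambda^{-\gamma}.
\]
For the low frequencies, by \eqref{eq:max}, we must estimate $\cA^f_{[0,T]}(\Pi w)$.

Fix $\tau\le T$. We have $f_t=P_{t-\tau}f_\tau+Z_{\tau,t}$, so It\^o's isometry and \eqref{eq:HS} give, as an identity tested against weights,
\begin{align*}
\bE\big[|\widehat f_t|^2\big|\cF_\tau\big]={}&\e^{-2\kappa|\xi|^2(t-\tau)}|\widehat f_\tau|^2\\
&+\int_\tau^t2\kappa|\xi|^2\e^{-2\kappa|\xi|^2(t-t')}\,\Pi\,\bE\big[|\widehat f_{t'}|^2\big|\cF_\tau\big]\,\d t'.
\end{align*}
Multiply by $2\kappa|\xi|^2h$ and integrate in $\xi$ and $t\in[\tau,T]$. By the symmetry of $\Pi$,
\[
\bE\big[\cA^f_{[\tau,T]}(h)\big|\cF_\tau\big]\le\int\theta h|\widehat f_\tau|^2+\bE\big[\cA^f_{[\tau,T]}(\Pi(\theta h))\big|\cF_\tau\big].
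\]
We iterate this from $h=\Pi w$, using $\theta\le1$ after the first step. With $h_0=\theta\,\Pi w$, we get for every $n\ge1$
\[
\bE\big[\cA^f_{[\tau,T]}(\Pi w)\big|\cF_\tau\big]\le[Gh_0]+2\kappa T\,\big\||\xi|^2\Pi^nh_0\big\|_{r_p}.
\]
Since $2\alpha<d+2$, we have $\||\xi|^2w\|_1\asymp\lambda^{d+2-2\alpha}$. By \eqref{eq:Pi}, $|\xi|^2\Pi w\le2\mu*(|\cdot|^2w)\in L^1\cap L^\infty$. Lemma \ref{lem:green}(ii) shows that the last term vanishes as $n\to\infty$. Lemma \ref{lem:green}(i) gives $[Gh_0]\lesssim[h_0]+\lambda^{-2\gamma}$.

Lemma \ref{lem:GN} now yields $\|\cA^f_{[0,T]}(\Pi w)\|_{(n)}\lesssim n([h_0]+\lambda^{-2\gamma})$ for all $n\ge2$. We conclude by \eqref{eq:max}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:STE}}

\emph{Part (1).} Write $\ell=\ell_r$. By \eqref{eq:ball} we can take $\lambda=c/\ell$ in Proposition \ref{prop:key}. On $A_M$, \eqref{eq:Pi} gives $\Pi w\lesssim\mu*w_M$, where $w_M=\min\{1,|\zeta|^2/M^2\}w$.

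If $M\ge\lambda$, then $\|w_M\|_1\lesssim\lambda^{d-2\alpha}$. Also $\|\mu\|_{r_p}\le\ell^{d-2s}$. So Young's inequality gives $\|\Pi w\|_{L^{r_p}(A_M)}\lesssim\ell^{2\gamma}$.

If $M<\lambda$, the H\"older and Young inequalities give
\[
\|\Pi w\|_{L^{r_p}(A_M)}\lesssim M^{d/r_p-d/r}\|\mu\|_r\|w_M\|_1=M^{2s-d+2\beta}\ell^{2\beta}\|w_M\|_1.
\]
Here $\|w_M\|_1\lesssim\lambda^{d-2\alpha}$, $\log(2\lambda/M)$ or $M^{d-2\alpha}$, according as $\alpha<\frac d2$, $\alpha=\frac d2$ or $\alpha>\frac d2$. The exponent $2s-d+2\beta$ is nonnegative, and it is positive if $r>r_p$. So the right-hand side is $\lesssim\ell^{2\gamma}$ in the first two cases. In the third it is $\lesssim\ell^{2\gamma}(\ell M)^{2(\beta-\gamma)}$, which is again $\lesssim\ell^{2\gamma}$ if $\gamma\le\beta$.

If $\gamma>\beta$, then $\gamma-\beta\le\alpha-\frac d2<1$, so $\theta\lesssim(\kappa TM^2)^{\gamma-\beta}$ on $A_M$. In all cases \eqref{eq:mult} yields
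\[
[\theta\,\Pi w]\lesssim\ell^{2\gamma}(1+\kappa T/\ell^2)^{(\gamma-\beta)_+},
\]
which proves (1).

\medskip
\emph{Part (2).} Fix a real radial Schwartz function $f^*$ with $\|f^*\|_p=1$, whose Fourier transform vanishes near $0$ and is positive on $\{1\le|\xi|\le4\}$. Let
\begin{equation}\label{eq:data}
f_0=N^{d/p}f^*(N\,\cdot),\qquad t=\min\{T,(\kappa N^2)^{-1}\}.
\end{equation}
For $\tau\le t$ and $N\le|\xi|\le4N$ we have $|\bE\widehat f_\tau(\xi)|=|\widehat{P_\tau f_0}(\xi)|\gtrsim N^{-d/p'}$. We use It\^o's isometry and Jensen's inequality, and keep only $|\eta|\le N$ in the definition of $\Pi$. For $2N\le|\xi|\le3N$ this gives
\begin{equation}\label{eq:low}
\bE|\widehat Z_t(\xi)|^2\ge\int_0^t2\kappa|\xi|^2\e^{-2\kappa|\xi|^2(t-\tau)}\Pi(|\bE\widehat f_\tau|^2)(\xi)\,\d\tau\gtrsim\kappa tN^2\mu(B_N)N^{-2d/p'}.
\end{equation}
Integrating against $|\xi|^{-2\alpha}$, we get $\bE\|Z_t\|^2_{\dot H^{-\alpha}}\gtrsim\min\{1,\kappa TN^2\}N^{-2\gamma}\mu(B_N)$.

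\medskip
\emph{Part (3).} Choose $\lambda\ge(\kappa T)^{-1/2}$ with $\mu(B_\lambda)=\frac14$, so that $\lambda^{-\gamma}\le2\cR$. We claim that
\begin{equation}\label{eq:ptw}
\Pi w(\xi)\lesssim\sum_{N\ge|\xi|}N^{-2\alpha}\mu(B_N).
\end{equation}
Where $|\xi-\eta|>|\xi|/2$, we have $w(\xi-\eta)\lesssim\max\{|\xi|,|\eta|\}^{-2\alpha}$, and this region obeys \eqref{eq:ptw}.

In the remaining region $|\eta|\asymp|\xi|$, and the contribution is $\lesssim|\xi|^{-2\alpha}\mu(B_{3|\xi|})$. If $2\alpha<d+1$, this follows from Lemma \ref{lem:lift}: the means of $|\cdot|^{-2\alpha}$ over unit spheres of $\R^{d+2}$ are bounded uniformly in the centre. Under \eqref{eq:reg}, it follows from \eqref{eq:Pi}, which bounds the contribution by
\[
C|\xi|^{-d-2}\mu(B_{3|\xi|})\int_{|\zeta|\le|\xi|}|\zeta|^{2-2\alpha}\d\zeta.
\]
This proves \eqref{eq:ptw}. Since $\min\{1,\kappa TN^2\}$ is nondecreasing in $N$ and $s>0$,
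\[
\|\theta\,\Pi w\|_{L^{r_p}(A_M)}\lesssim\cR^2\sum_{N\ge M/2}(M/N)^{2s}\lesssim\cR^2.
\]
Proposition \ref{prop:key} and \eqref{eq:mult} complete the proof. \qed

\section{Existence of weak solutions to stochastic 2D Euler equations}\label{sec:exist}

From now on $d=2$ and $1<p<2$. Thus $s=\frac2p-1\in(0,1)$ and $1-s=\frac2{p'}$.

\begin{proposition}\label{prop:exist}
For every $\omega_0\in L^p$, equation \eqref{eq:SEE} has an approximable weak solution.
\end{proposition}

\begin{proof}
Choose Schwartz data $\omega_0^n\in\mathbb B$ converging to $\omega_0$ in $L^p$. For such data, \cite[Proposition 4.2]{LXZ} constructs a weak solution $\omega^n$ (see also \cite[Proposition 4.2]{GL}). It is a weak limit of solutions of regularized equations, which by \cite[Lemma 4.1]{LXZ} do not increase any Lebesgue norm. So $\omega^n$ takes values in $\mathbb B$ and has finite enstrophy.

The space $\mathbb B$ is compact and metrizable. For $\varphi\in C_c^\infty$, the following functions of $\omega\in\mathbb B$ are continuous, hence bounded:
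\begin{gather*}
b_\varphi(\omega)=\<\kappa\Delta\omega-\curl\div(u\otimes u),\varphi\>,\qquad c_{\varphi,k}(\omega)=\<\omega,\sigma_k\cdot\nabla\varphi\>,\\
\sum_kc_{\varphi,k}(\omega)^2=\iint\omega(x)\omega(y)\,\nabla\varphi(x)\cdot Q(x-y)\nabla\varphi(y)\,\d x\,\d y.
\end{gather*}
For $b_\varphi$ this holds because $\omega\mapsto u$ is bounded from $L^p$ to $W^{1,p}_{\rm loc}$, hence compact into $L^2_{\rm loc}$. For the last function it holds because the kernel is continuous and compactly supported.

It follows that $\bE|\<\omega^n_t-\omega^n_\tau,\varphi\>|^4\le C_\varphi|t-\tau|^2$. So the laws of $\omega^n$, jointly with their driving Brownian motions, are tight in $C([0,T];\mathbb B\times\R^{\mathbb N})$. Let $(\omega,(W^k)_k)$ be a limit point, with its own filtration.

By the continuity just noted, the martingale identities pass to the limit. Thus the $W^k$ are independent Brownian motions, and $M_t=\<\omega_t-\omega_0,\varphi\>-\int_0^tb_\varphi(\omega_\tau)\,\d\tau$ is a martingale with
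\[
\d[M]=\sum_kc_{\varphi,k}(\omega)^2\,\d t,\qquad\d[M,W^k]=c_{\varphi,k}(\omega)\,\d t.
\]
Therefore $M-\sum_k\int c_{\varphi,k}(\omega)\,\d W^k$ has zero quadratic variation. This is the weak form of \eqref{eq:SEE}.
\end{proof}

\section{Quantitative estimates for stochastic 2D Euler equations}\label{sec:euler}

Constants may now depend on the parameters listed in Theorem \ref{thm:SEE}, and on the order $n$ of the moments involved.

\subsection{The deterministic Navier--Stokes equation}

By \cite[Proposition 5.1]{LXZ}, equation \eqref{eq:NS} has a unique solution in $C([0,T];L^p)$, with $\|\bar\omega_t\|_p\le R$ and $\|\nabla\bar\omega_t\|_p\lesssim t^{-1/2}$.

\begin{lemma}\label{lem:NS}
For $-s\le a\le3-s$ we have $\|\bar\omega_t\|_{\dot H^a}\lesssim t^{-(a+s)/2}$. Moreover,
\[
\|\bar u_t\|_\infty\lesssim t^{-s/2},\qquad\|\nabla\bar u_t\|_\infty\lesssim t^{-(1+s)/2},\qquad\int_0^T\|\bar\omega_t\|_{\dot H^{1-s}}^2\d t\lesssim1.
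\]
If $\omega_0\in L^2$, then $\bar\omega$ is bounded in $L^2$. If $\omega_0^n\to\omega_0$ in $L^p$, then $\bar\omega^n\to\bar\omega$ in $C_T\dot H^{-s}$.
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|\bar u_t\|_\infty\lesssim\sum_N\min\{N^s,N^{s-1}t^{-1/2}\}\lesssim t^{-s/2}$, which is square integrable in time. For $a>-1$ we have the standard bound $\|\bar u\otimes\bar u\|_{\dot H^{a+1}}\lesssim\|\bar u\|_\infty\|\bar\omega\|_{\dot H^a}$. Hence
\[
\frac{\d}{\d t}\|\bar\omega\|_{\dot H^a}^2+\kappa\|\bar\omega\|^2_{\dot H^{a+1}}\lesssim\|\bar u\|_\infty^2\|\bar\omega\|^2_{\dot H^a}.
\]
Taking $a=0$ gives the $L^2$ bound. Next take $a=j-s$ and multiply by $t^j$. Induction on $j=0,1,2,3$ gives
\[
\sup_{t\le T}t^j\|\bar\omega_t\|^2_{\dot H^{j-s}}+\int_0^Tt^j\|\bar\omega_t\|^2_{\dot H^{j+1-s}}\d t\lesssim1.
\]
The other bounds follow by interpolation and from $\|\nabla\bar u\|_\infty^2\lesssim\|\bar\omega\|_{\dot H^{1/2}}\|\bar\omega\|_{\dot H^{3/2}}$.

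Finally, \eqref{eq:prod} gives $\|\bar u^n\otimes\bar u^n-\bar u\otimes\bar u\|_{\dot H^{1-2s}}\lesssim\|\bar\omega^n-\bar\omega\|_{\dot H^{-s}}$. The mild formulation and Gronwall's inequality, with kernel $(t-\tau)^{-(1+s)/2}$, prove the last claim.
\end{proof}

\subsection{Arbitrary weak solutions}

Put
\[
\rho=\omega-\bar\omega,\quad v=u-\bar u,\quad V=\sup_{t\le T}\|v_t\|_2=\|\rho\|_{C_T\dot H^{-1}},\quad\delta=\ell^{1-s}.
\]
By \eqref{eq:ball}, \eqref{eq:triv} and the embedding $L^p\subset\dot H^{-s}$,
\begin{equation}\label{eq:basic}
\mu(B_N)\lesssim(\ell N)^{2(1-s)},\quad\|\Pi(|\widehat\omega_t|^2)\|_\infty\lesssim\delta^2,\quad\|(\rho_t)_{>\Lambda}\|_{\dot H^{-\alpha}}\lesssim\Lambda^{-\gamma}.
\end{equation}
Fix a dyadic $\lambda\asymp1/\ell$ with $\mu(B_{2\lambda})\le\frac14$. Let $Z$ be the stochastic convolution with $F=\omega$. The mild formulation is
\[
\rho=Y[\sN]+Z,\qquad\sN=v\otimes u+\bar u\otimes v,\qquad Y[\sN]_t=-\int_0^tP_{t-\tau}\curl\div\sN_\tau\,\d\tau.
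\]
Working with the velocity in this way is what removes the restriction on $p$. By \eqref{eq:prod},
\begin{equation}\label{eq:N}
\|\sN\|_{\dot H^{1-2s}}\lesssim1,\qquad\|\sN\|_{\dot H^{-s}}\lesssim\|v\|_2.
\end{equation}

\begin{lemma}\label{lem:red}
For every $\Lambda>0$, almost surely,
\begin{equation}\label{eq:red1}
V\lesssim\Lambda^{s-1}+\|Z_{\le\Lambda}\|_{C_T\dot H^{-1}}.
\end{equation}
For $1<\alpha<2$, the quantity $H=\|\rho\|_{C_T\dot H^{-\alpha}}$ satisfies
\begin{equation}\label{eq:red2}
H\lesssim\Lambda^{-\gamma}+\|Z_{\le\Lambda}\|_{C_T\dot H^{-\alpha}}+\|Y[v\otimes v]\|_{C_T\dot H^{-\alpha}}.
\end{equation}
Moreover $\|Y[v\otimes v]\|_{C_T\dot H^{-\alpha}}\lesssim V^2$ and $\|Y[v\otimes\bar u+\bar u\otimes v]\|_{C_T\dot H^{-\alpha}}\lesssim H$.
\end{lemma}

\begin{proof}
By \eqref{eq:max} and \eqref{eq:basic}, $Z_{\le\Lambda}$ is a.s. bounded in $\dot H^{-\alpha}$ for every $\alpha<2$. The first bound in \eqref{eq:N} gives $\|Y[\sN]_t\|_{\dot H^{-1}}\lesssim\int_0^t(t-\tau)^{-s}\d\tau$, so $V<\infty$. The second gives
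\[
\|Y[\sN]_t\|_{\dot H^{-\alpha}}\lesssim\int_0^t(t-\tau)^{-(2-\alpha+s)/2}\|v_\tau\|_2\,\d\tau\qquad(1\le\alpha<2).
\]
Hence $H<\infty$. For $\alpha=1$, use \eqref{eq:basic} above the frequency $\Lambda$ and the mild formulation below it. Gronwall's inequality then yields \eqref{eq:red1}.

For $\alpha>1$, choose $b$ with $\max\{\alpha-1,1-s\}<b<1$. By \eqref{eq:prod} and Lemma \ref{lem:NS},
\[
\|Y[v\otimes\bar u+\bar u\otimes v]_t\|_{\dot H^{-\alpha}}\lesssim\int_0^t(t-\tau)^{-(2-b)/2}\tau^{-(b-1+s)/2}\|\rho_\tau\|_{\dot H^{-\alpha}}\d\tau.
\]
The two exponents add up to $\frac{1+s}2<1$. This gives the last claim and, as before, \eqref{eq:red2}. The bound by $V^2$ follows from
\begin{equation}\label{eq:L1}
\|P_t\curl\div F\|_{\dot H^{-\alpha}}\lesssim t^{(\alpha-3)/2}\|F\|_1.\qedhere
\end{equation}
\end{proof}

To estimate $Z^N$, divide $[0,T]$ into $J=\lceil N^2\rceil$ equal intervals $I$, so that $|I|\asymp\min\{1,N^{-2}\}$. On frequencies in $A_N$, the semigroup $P_t$ contracts by the factor $\e^{-\kappa N^2t/4}$. Summing a geometric series gives
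\[
\sup_{t\le T}\|Z_t^N\|_2\lesssim\max_{I=[t_0,t_1]}\ \sup_{t\in I}\|Z^N_{t_0,t}\|_2.
\]
So \eqref{eq:max} implies, with a constant independent of $m\ge2$,
\begin{equation}\label{eq:win}
\cE_m^\alpha(Z^N)\lesssim\sqrt m\,J^{1/m}N^{-\alpha}\max_I\big\|\cA_I^\omega(\Pi\1_{B_N})^{1/2}\big\|_{(m)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:SEE}(1)]
We may assume $q\ge2$. By \eqref{eq:basic}, $\cA_I^\omega(\Pi\1_{B_N})\lesssim|I|N^4\delta^2$. Take $m=q+\log(1/\ell)$ in \eqref{eq:win}. For $N\le\lambda$ this gives
\[
\cE_q^1(Z^N)\lesssim\min\{N,1\}\,\delta\log^{1/2}(1/\ell).
\]
Summing the squares over $N\le\lambda$ and using \eqref{eq:red1}, we obtain
\begin{equation}\label{eq:V}
\|V\|_{(q)}\lesssim\delta\log(1/\ell)\qquad\text{for all }q<\infty.
\end{equation}
For $s\le\alpha\le1$, interpolation with the pathwise bound in $\dot H^{-s}$ gives
\begin{equation}\label{eq:interp}
\|\rho\|_{C_T\dot H^{-\alpha}}\lesssim V^{\gamma/(1-s)},
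\end{equation}
and (1) follows.
\end{proof}

\subsection{The relative energy}

It suffices to prove parts (2)--(4) for finite enstrophy solutions, with constants independent of $\|\omega_0\|_2$. Indeed, the corresponding Navier--Stokes solutions converge by Lemma \ref{lem:NS}, and $\|\cdot\|_{C_T\dot H^{-\alpha}}$ is lower semicontinuous for the convergence in question. So assume that $\omega$ has finite enstrophy.

With $\psi$ as in \eqref{eq:psi}, define the dissipation
\[
D_t=\int(1-\psi)|\widehat\rho_t|^2\,\d\xi.
\]
Formula \eqref{eq:psi}, together with \eqref{eq:basic} and $s>0$, gives
\begin{equation}\label{eq:psib}
\psi(\xi)\lesssim\min\{1,(\ell|\xi|)^{2(1-s)}\},\qquad1-\psi(\xi)\ge\tfrac34\mu(B^c_{2|\xi|}).
\end{equation}
In particular $\|\rho_{\le\lambda}\|_2^2\le2D$. By Lemma \ref{lem:NS},
\begin{equation}\label{eq:b1}
b_1(t):=\int\psi|\widehat{\bar\omega}_t|^2\d\xi\quad\text{satisfies}\quad\int_0^Tb_1\,\d t\lesssim\delta^2.
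\end{equation}

\begin{lemma}\label{lem:energy}
For all $y>0$ and all integers $n\ge2$,
\[
\bP(V^2>y)\lesssim\frac{\delta^2}y,\qquad\bE\int_0^TD\,\d t\lesssim\delta^2,\qquad\Big\|\int_0^TD\,\d t\Big\|_{(n)}\lesssim\delta^2+\|V^2\|_{(n)}.
\]
\end{lemma}

\begin{proof}
Almost surely $v$ is bounded in $H^1$. Since $u,\bar u$ are bounded in $L^{2r_p}$ and $2r_p>2$, the tensor $\sN$ is bounded in $L^2$. By \eqref{eq:HS},
\[
\sum_k\|\sigma_k\cdot\nabla\omega\|^2_{\dot H^{-1}}=2\kappa\int\psi|\widehat\omega|^2\le2\kappa\|\omega\|_2^2.
\]
So It\^o's formula in the triple $H^1\subset L^2\subset H^{-1}$ applies to $v$. As $\<v,u\cdot\nabla v\>=0$, it gives
\[
\d\|v\|_2^2=-2\<v,v\cdot\nabla\bar u\>\,\d t+2\kappa\int\big(\psi|\widehat\omega|^2-|\widehat\rho|^2\big)\d\xi\,\d t+\d M
\]
with a local martingale $M$.

Substituting $\omega=\bar\omega+\rho$, we bound the $\xi$-integral by $-D+b_1+2b_2\|v\|_2$, where $b_2=\|\,|\xi|\psi\widehat{\bar\omega}\|_2$. By \eqref{eq:psib} and Lemma \ref{lem:NS} with $a=1$ and $a=3-2s$,
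\[
b_2(t)\lesssim t^{-(1+s)/2}\min\{1,(\ell^2/t)^{1-s}\},\qquad\text{so}\qquad\int_0^Tb_2\,\d t\lesssim\delta.
\]
Let $X=\|v\|_2^2+\delta^2$ and $c=2\|\nabla\bar u\|_\infty+2\kappa(b_1/\delta^2+b_2/\delta)$. The function $c$ is deterministic, $\int_0^Tc\,\d t\lesssim1$, and
\[
\d X+2\kappa D\,\d t\le cX\,\d t+\d M.
\]
Hence $\e^{-\int_0^tc}X_t+2\kappa\int_0^t\e^{-\int_0^\tau c}D_\tau\,\d\tau$ is a nonnegative supermartingale starting from $\delta^2$. This proves the first two bounds. It also gives $\bE[\int_t^TD\,\d\tau|\cF_t]\lesssim X_t\le V^2+\delta^2$, and Lemma \ref{lem:GN} yields the third.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SEE}(2)--(4)}

\emph{Part (2).} The case $\alpha=1$, $q<2$ follows from the tail bound for $V$. Let $\alpha<1$. To obtain high moments we work with one dyadic block at a time.

For $1\le N\le\lambda$ let $X_N=\|\rho^N\|^2_{\dot H^{-1}}$. It\^o's formula, \eqref{eq:basic} and \eqref{eq:N} give
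\[
\d X_N\le\Big(-\frac\kappa2N^2X_N+CN^{1+s}VX_N^{1/2}+CN^2\delta^2\Big)\d t+\d M,\qquad\d[M]\lesssim N^2\delta^2X_N\,\d t.
\]
Let $n\ge\max\{q,2/(1-s)\}$ be an integer. For any $\vartheta>0$,
\begin{align*}
\delta^2X_N^{n-1}&\le\vartheta X_N^n+C_\vartheta\,\delta^{2n-2}X_N,\\
N^{s-1}VX_N^{n-1/2}&\le\vartheta X_N^n+C_\vartheta\,(N^{s-1}V)^{2n}.
\end{align*}
Apply It\^o's formula to $X_N^n$. By the Burkholder--Davis--Gundy and Young inequalities, the expected supremum of the martingale term is at most $\frac14\bE\sup_tX_N^n+C\,\bE\int_0^TN^2\delta^2X_N^{n-1}\d t$. All moments are finite by \eqref{eq:V}. For small $\vartheta$, the terms $\vartheta N^2X_N^n$ are absorbed by the negative drift. Since $X_N(0)=0$ and $N^2X_N\lesssim D$, we get
\[
\bE\sup_tX_N^n\lesssim\delta^{2n-2}\,\bE\int_0^TD\,\d t+N^{2-2n(1-s)}\bE V^{2n}.
\]
Lemma \ref{lem:energy} and \eqref{eq:V} now give $\|\sup_tX_N\|_{(n)}\lesssim\delta^2(1+N^{s-1}\log^2(1/\ell))$.

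We use \eqref{eq:V} for frequencies below $1$ and \eqref{eq:basic} for those above $\lambda$. Since $\alpha<1$ and $s<1$,
\begin{align*}
\cE_{2n}^\alpha(\rho)^2&\lesssim\ell^{2\gamma}+\delta^2\log^2(1/\ell)+\delta^2\sum_{1\le N\le\lambda}N^{2(1-\alpha)}\big(1+N^{s-1}\log^2(1/\ell)\big)\\
&\lesssim\ell^{2\gamma}+\delta^2\ell^{-2(1-\alpha)}=2\ell^{2\gamma}.
\end{align*}

\medskip
\emph{Part (3).} The difficulty is that $D$ need not control the frequencies of $\omega$ on which the noise acts. We show that the energy which these frequencies feed into $B_\lambda$ can be recovered from the dissipation there.

Let $I$ be an interval with $|I|\gtrsim\ell^2$. Let $h$ be a radial weight with $a=|\xi|^2h\in L^1\cap L^\infty$, so that $\int h|\widehat\rho|^2\le\|a\|_\infty V^2$. It\^o's formula gives
\[
\d\int h|\widehat\rho|^2=\Big(-2\kappa\int a|\widehat\rho|^2+2\kappa\int|\xi|^2\Pi h\,|\widehat\omega|^2+\mathcal N\Big)\d t+\d M
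\]
with a martingale $M$. Writing $\sN=v\otimes v+v\otimes\bar u+\bar u\otimes v$, we find
\[
|\mathcal N|\le C\int a|\widehat\rho||\widehat\sN|\le\kappa\int a|\widehat\rho|^2+C\|a\|_1V^4+C\|a\|_\infty\|\bar u\|_\infty^2V^2.
\]
Integrate from $t$ to the right endpoint of $I$, condition on $\cF_t$, and apply Lemma \ref{lem:GN} in both directions. It follows that each of $\|\cA_I^\rho(h)\|_{(n)}$ and $\|\cA_I^\omega(\Pi h)\|_{(n)}$ is bounded by a constant times the other, plus $C\|a\|_\infty\|V^2\|_{(n)}+C|I|\|a\|_1\|V^4\|_{(n)}$.

Also $\cA_I^{\bar\omega}(h)\lesssim\|a\|_\infty|I|^{1-s}$ by Lemma \ref{lem:NS}, and $\delta^2\lesssim|I|^{1-s}$. Define
\[
m(h)=\|\cA_I^\omega(h)\|_{(n)},\qquad e(h)=\log^4(1/\ell)\big(\|a\|_\infty|I|^{1-s}+\|a\|_1|I|\delta^4\big).
\]
In view of \eqref{eq:V}, we have shown
\begin{equation}\label{eq:two}
m(h)\lesssim m(\Pi h)+e(h),\qquad m(\Pi h)\lesssim m(h)+e(h).
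\end{equation}
Note that $e(\Pi h)\le e(h)$ by Lemma \ref{lem:green}(ii).

For $w_0=|\xi|^{-2}\1_{B_\lambda}$, Lemma \ref{lem:energy} gives $m(w_0)\lesssim e(w_0)$. By the second inequality in \eqref{eq:two}, $m(\Pi w_0)+m(\Pi^2w_0)\lesssim e(w_0)$.

Let $N\le\lambda/2$. Since $\|\mu\|_\infty\lesssim\ell^2$, \eqref{eq:Pi} gives $e(\Pi\1_{B_N})\lesssim\ell^2N^4e(w_0)$. The first inequality in \eqref{eq:two} and Lemma \ref{lem:harnack} then yield
\[
m(\Pi\1_{B_N})\lesssim\ell^2N^4e(w_0)\lesssim N^4\log^4(1/\ell)\big(\ell^2|I|^{1-s}+|I|\delta^4\big).
\]
Insert this in \eqref{eq:win}, with moment $2n$ and $n$ large depending on $q$ and $\varepsilon$. We obtain
\[
\cE_q^\alpha(Z^N)\lesssim\ell^{-\varepsilon/2}\begin{cases}\ell N^{1-\gamma}+\delta^2N^{1-\alpha},&1\le N\le\lambda/2,\\ (\ell+\delta^2)N^{2-\alpha},&N\le\min\{1,\lambda/2\}.\end{cases}
\]
The sum over $N$ is $\lesssim\ell^{-\varepsilon}(\ell^{\min\{\gamma,1\}}+\delta^2)$, and $\delta^2=\ell^{4/p'}$. Lemma \ref{lem:red} with $\Lambda=\lambda/2$ and \eqref{eq:V} complete the proof.

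\medskip
\emph{Part (4).} By \eqref{eq:rough} and \eqref{eq:psib},
\begin{equation}\label{eq:Dr}
D\gtrsim\int\<\ell\xi\>^{-2}|\widehat\rho|^2\,\d\xi.
\end{equation}
Put $\mathcal D=(\int_0^TD\,\d t)^{1/2}$.

\smallskip
\emph{Step 1: all moments of the energy.} Let $\Lambda=\vartheta/\ell$ with $\vartheta\le1$, and $w=|\xi|^{-2}\1_{B_\Lambda}$. Then $|\xi|^2\Pi w\le\psi$. By \eqref{eq:Pi} and \eqref{eq:rough}, also $|\xi|^2\Pi w\lesssim\vartheta^2\<\ell\xi\>^{-2}$. Using the first bound with \eqref{eq:b1} for $\bar\omega$, and the second with \eqref{eq:Dr} for $\rho$, we get
\[
\cA^\omega_{[0,T]}(\Pi w)\lesssim\delta^2+\vartheta^2\mathcal D^2.
\]
Now \eqref{eq:red1}, \eqref{eq:max} and Lemma \ref{lem:energy} give $\|V^2\|_{(n)}\le C_\vartheta\delta^2+C\vartheta^2\|V^2\|_{(n)}$. Choosing $\vartheta$ small, we obtain
\begin{equation}\label{eq:all}
\|V\|_{(q)}+\|\mathcal D\|_{(q)}\lesssim\delta\qquad\text{for all }q<\infty.
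\end{equation}
By \eqref{eq:interp}, this settles the case $\alpha\le1$. From now on $1<\alpha<2$.

\smallskip
\emph{Step 2: the stochastic convolution.} For $w=|\xi|^{-2\alpha}\1_{B_\lambda}$, \eqref{eq:Pi} and \eqref{eq:rough} give
\[
|\xi|^2\Pi w\lesssim\ell^2\min\{|\xi|,1/\ell\}^{4-2\alpha}\<\ell\xi\>^{-2}.
\]
Hence $\cA^\rho_{[0,T]}(\Pi w)\lesssim\ell^{2\alpha-2}\mathcal D^2$, whose moments are $O(\ell^{2\gamma})$.

For $\bar\omega$, we bound $|\xi|^2\Pi w$ by $C\ell^{2\gamma}|\xi|^{2(1-s)}$ if $\gamma\le1$, and by $C\ell^2|\xi|^{4-2\alpha}$ if $\gamma>1$. In both cases Lemma \ref{lem:NS} gives $\cA^{\bar\omega}_{[0,T]}(\Pi w)\lesssim\ell^{2\min\{\gamma,1\}}$. So by \eqref{eq:max},
\[
\cE_q^\alpha(Z_{\le\lambda})\lesssim\ell^{\min\{\gamma,1\}}.
\]

\smallskip
\emph{Step 3: the quadratic term.} Write $v=v'+v''$ with $v'=v_{\le\lambda}$. By \eqref{eq:Dr},
\[
\|\nabla v'\|_2^2+\ell^{-2}\|v''\|_2^2\lesssim D.
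\]
We have $\|v\otimes v-v'\otimes v'\|_1\le2V\|v''\|_2$. Apply \eqref{eq:L1}, split the time integral at $t-\tau=\ell^2$, and use the Cauchy--Schwarz inequality where $t-\tau>\ell^2$. This gives
\[
\|Y[v\otimes v-v'\otimes v']\|_{C_T\dot H^{-\alpha}}\lesssim\ell^{\alpha-1}V(V+\mathcal D).
\]
Next, by \eqref{eq:prod} and interpolation,
\[
\|v'\otimes v'\|_{\dot H^{1-\alpha}}\lesssim\|v'\|^2_{\dot H^{1-\alpha/2}}\le H\|\nabla v'\|_2.
\]
The Cauchy--Schwarz inequality in time, at each frequency, gives $\|Y[F]\|_{C_T\dot H^{-\alpha}}\lesssim\|F\|_{L^2(0,T;\dot H^{1-\alpha})}$. So $\|Y[v'\otimes v']\|_{C_T\dot H^{-\alpha}}\lesssim H\mathcal D$. With \eqref{eq:all}, we conclude that
\begin{equation}\label{eq:quad}
\cE_q^\alpha(Y[v\otimes v])\lesssim\delta\ell^\gamma+\delta\|H\|_{(2q)}.
\end{equation}

By \eqref{eq:red2}, $\|H\|_{(q)}\lesssim\ell^{\min\{\gamma,1\}}+\delta\|H\|_{(2q)}$ for every $q$. By Lemma \ref{lem:red}, Step 2 and \eqref{eq:all}, all moments of $H$ are $O(1)$. Iterating $j$ times, where $j(1-s)\ge1$, gives $\|H\|_{(q)}\lesssim\ell^{\min\{\gamma,1\}}$. Together with Proposition \ref{prop:exist}, this proves Theorem \ref{thm:SEE}. \qed

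\subsection{Proof of Proposition \ref{prop:lower}}

Take $\omega_0$ and $t$ as in \eqref{eq:data}. Since $\omega_0$ is radial, $\bar\omega_\tau=P_\tau\omega_0$, and $\|\bar u_\tau\|_2\lesssim N^{s-1}$. From the definition of $Y$, for all $\xi$ and $\tau$,
\begin{equation}\label{eq:Yhat}
|\widehat{Y[\sN]}_\tau(\xi)|\lesssim\sup_{\tau'\le T}\|\sN_{\tau'}\|_1\lesssim V(V+N^{s-1}).
\end{equation}
Let $1\le N\lesssim1/\ell$. By \eqref{eq:V}, the right-hand side of \eqref{eq:Yhat} is $o(N^{s-1})$ in $L^2(\bP)$ as $\ell\to0$. Since $\bE\omega=\bar\omega+\bE Y[\sN]$, we have $|\bE\widehat\omega_\tau(\xi)|\gtrsim N^{s-1}$ for $\tau\le t$ and $N\le|\xi|\le4N$. So \eqref{eq:low} remains valid with $\omega$ in place of $f$.

For (1), take $N\asymp1/\ell$ with $\mu(B_N)\ge\frac12$. By \eqref{eq:low} and \eqref{eq:Yhat}, $\bE|\widehat\rho_t(\xi)|^2\gtrsim N^{2(s-1)}$ for $2N\le|\xi|\le3N$. Hence $\bE\|\rho_t\|^2_{\dot H^{-\alpha}}\gtrsim N^{-2\gamma}\asymp\ell^{2\gamma}$.

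For (2), take $N=1$. Then $\mu(B_1)\gtrsim\ell^2$, so \eqref{eq:low} gives $\cE_2^\alpha(Z)\gtrsim\ell$. On the other hand $Z=\rho-Y[\sN]$. By Lemma \ref{lem:red}, \eqref{eq:quad} and Theorem \ref{thm:SEE}(4),
\[
\cE_2^\alpha(Z)\lesssim\cE_2^\alpha(\rho)+\delta\ell.
\]
Since $\delta\to0$ as $\ell\to0$, the claim follows. \qed

\begin{thebibliography}{99}

\bibitem{BG} M. Bagnara, L. Galeati, Refined uniqueness results for 2D Euler and gSQG with rough Kraichnan noise. arXiv:2601.05982.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{CM} M. Coghi, M. Maurelli, Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity. \emph{Nonlinearity} 39 (2026); arXiv:2308.03216.

\bibitem{FGL21} F. Flandoli, L. Galeati, D. Luo, Scaling limit of stochastic 2D Euler equations with transport noises to the deterministic Navier--Stokes equations. \emph{J. Evol. Equ.} 21 (2021); arXiv:1905.12352.

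\bibitem{FGL24} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise. \emph{J. Differential Equations} 394 (2024), 237--277.

\bibitem{Gal} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020); arXiv:1902.06960.

\bibitem{GGM} L. Galeati, F. Grotto, M. Maurelli, Anomalous regularization in Kraichnan's passive scalar model. arXiv:2407.16668.

\bibitem{GL} L. Galeati, D. Luo, Weak well-posedness by transport noise for a class of 2D fluid dynamics equations. arXiv:2305.08761.

\bibitem{KLM} S. Kotitsas, D. Luo, M. Maurelli, Edwards--Wilkinson limit for a stochastic advection-diffusion PDE. arXiv:2509.07956.

\bibitem{LT} D. Luo, B. Tang, Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus. arXiv:2611.12003.

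\bibitem{LTZ} D. Luo, B. Tang, G. Zhao, An elementary approach to mixing and dissipation enhancement by transport noise. arXiv:2402.07484.

\bibitem{LXZ} D. Luo, B. Xie, G. Zhao, Quantitative estimates for SPDEs on the full space with transport noise and $L^p$-initial data. arXiv:2410.21855.

\bibitem{NV} J. van Neerven, M. Veraar, Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 10 (2022).

\end{thebibliography}

\end{document}
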